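# Packing Anchored Rectangles Beyond the Greedy Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take finitely many points in the unit square, including the origin, and make each of them the lower-left corner of a rectangle. How much area can such rectangles cover if they may not overlap? In 1969, Freedman asked whether 50% is always possible. The known general guarantees come from a greedy algorithm, which always covers 39% but stays below 43.3% on some inputs.

We prove that 44% can always be covered, by an algorithm that stretches earlier rectangles through the area the greedy algorithm wastes. Up to a boundary term, it covers more than 53%. This answers Freedman's question positively for all sufficiently dense point sets. The question for arbitrary point sets remains open.

## 1 Introduction

An instance of Lower-Left Anchored Rectangle Packing (LLARP) is a finite set $P\subseteq\mathcal U:=[0,1)^2$ containing $(0,0)$. A solution assigns to each $p\in P$ a non-empty axis-parallel rectangle in $\mathcal U$ with lower-left corner $p$. The rectangles must be interior-disjoint, and their total area should be large.

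Freedman [1] asked whether area $1/2$ can always be reached, a problem later popularized by Winkler [2]. Closely spaced points on the diagonal show that no larger constant is possible.

Dumitrescu and Tóth [3] obtained the first constant, 9.1%, with their algorithm TilePacking. Hoeksma and Maat [4] improved its analysis to 10.39%, and Damerius, Kaaser, Kling, and Schneider [5] to 39%. The latter also constructed inputs on which TilePacking covers at most 43.3%. This barrier applies equally to GreedyPacking, the second algorithm of [3], since both have the same worst-case constant [3, Section 2].

Passing 43.3% therefore requires a different algorithm. We give one.

### 1.1 Related Work

**Special Cases of LLARP.** Bian [6] verified the bound $1/2$ for at most nine points and for several order types, including increasing and decreasing sequences. A general proof was announced in [7], but subsequent work [4, 5, 6] treats the question as open.

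**LLARP Variants.** Balas, Dumitrescu, and Tóth [8] studied rectangles and squares that may be anchored at any corner. Maximizing the covered area is NP-hard for corner-anchored squares [9] and for rectangles anchored at their centers [10].

### 1.2 Our Contribution and Techniques

TilePacking divides $\mathcal U$ into staircase-shaped tiles and takes a largest rectangle from each. The bad inputs of [5] combine two effects. The tile of the origin is bounded by a hyperbola, and almost all other area lies in thin L-shaped tiles, half of which is lost.

The first loss is unavoidable, but the second is not. If a row of L-shaped tiles uses its horizontal arms, these arms can be stretched through the unused vertical arms of the next row. Our algorithm StretchPacking builds the greedy packing, one packing that stretches horizontally, and one that stretches vertically. It returns the best of the three.

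**Theorem 1.** *Every LLARP instance has a solution that covers at least 44% of the unit square.*

We analyze a weighted sum of the three packings, using a potential that records where stretchable rectangles are available. This reduces the theorem to an inequality for a single tile. Two ingredients come from earlier work. The squared side lengths in our potential play the role of the empty triangles of [3] and the crowns of [5]. Moving a tile's corners onto a hyperbola by concavity is a technique from [5].

Our general bound (Theorem 5) is a rate of more than 53% minus a boundary term. The boundary term is small for dense inputs. Call $P$ *$\varepsilon$-dense* if it meets every open axis-parallel square of side $\varepsilon$ in $\mathcal U$.

**Theorem 2.** *Every $\varepsilon$-dense instance has a solution of area at least $0.53-O(\sqrt\varepsilon)$. For $\varepsilon\le1/500$, it has a solution of area greater than $1/2$.*

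We do not settle Freedman's question in general. A hyperbola tile at the origin, followed by coverage at rate $c$ elsewhere, can give a total as low as $c(1-e^{-1/c})$. An analysis of our type would thus need a rate above 62.7% to reach $1/2$.

## 2 Preliminaries and Algorithm Description

Write $p\preceq p'$ if no coordinate of $p$ exceeds the corresponding coordinate of $p'$. For finite $S\subseteq\mathcal U$, let $Q(S)$ be the set of all $z\in\mathcal U$ with $p\preceq z$ for some $p\in S$. We write $|\cdot|$ for area and $s_+:=\max\{s,0\}$.

A *packing* for $S$ consists of interior-disjoint rectangles in $[0,1]^2$ that are anchored at distinct points of $S$ and have no point of $S$ in their interior. Some points may be left without a rectangle. We assume *general position*: no two points share an $x$- or a $y$-coordinate. Lemma 13 in Appendix A justifies both conventions.

**Fronts and Notches.** The *front* of $S$ is its set of $\preceq$-minimal points, ordered from left to right. Each front point is the endpoint of two boundary segments of $Q(S)$: its *wall* runs upward and its *ceiling* runs to the right.

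The ceiling of a front point and the wall of the next one form a *notch*. Its *size* $(d,h)$ consists of the lengths of the ceiling and the wall. The first wall and the last ceiling form two *boundary notches*, of sizes $(0,h)$ and $(d,0)$.

**Tiles.** In each *step* we remove from the current set $S$ a point $p$ with minimum coordinate sum. Its *tile* is $t:=Q(S)\setminus Q(S\setminus\{p\})$. These are the tiles of TilePacking, generated in reverse order.

Translate $p$ to the origin. Then $t$ is the union of the rectangles spanned by $p$ and its *corners* $(x_j,y_j)$, $0\le j\le k$, where $x_0<\dots<x_k$ and $y_0>\dots>y_k$. With $x_{-1}=y_{k+1}=0$, put
$$a_j:=x_j-x_{j-1},\qquad b_j:=y_j-y_{j+1},\qquad h:=y_0,\qquad w:=x_k .$$

**Observation 3.** *The notches to the left and right of $p$ have sizes $(d,h)$ and $(w,d')$ with $d\le h$ and $d'\le w$. If $k=0$, the step merges them into a notch of size $(d+w,h+d')$. If $k\ge1$, it replaces them by notches of sizes*
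$$(d+a_0,\,b_0),\quad (a_1,b_1),\ \dots,\ (a_{k-1},b_{k-1}),\quad (a_k,\,b_k+d').$$
*The exception is that a side lying on the top or right edge of $\mathcal U$ is dropped.*

The two inequalities hold because $p$ has minimum coordinate sum.

**The Algorithm.** StretchPacking maintains packings $\mathcal G,\mathcal H,\mathcal V$. In $\mathcal G$, each point receives a largest rectangle of its tile.

Some rectangles of $\mathcal H$ and $\mathcal V$ are marked *open*. An open rectangle of $\mathcal H$ has its right side on a wall, and an open rectangle of $\mathcal V$ has its top side on a ceiling. The length of this side is the rectangle's *thickness*. A rectangle is closed once this side reaches the edge of $\mathcal U$.

Suppose first that $k=0$ and $h\le w$. In $\mathcal H$, we close all rectangles on $p$'s wall and give $p$ the open rectangle $t$. In $\mathcal V$, we give $p$ nothing and stretch all open rectangles on its ceiling upward by $h$. The case $k=0$, $h>w$ is the mirror image.

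Now let $k\ge1$. Define
$$A:=\max_j x_jy_j,\qquad A_H:=\max_{j\ge1}x_jy_j,\qquad A_V:=\max_{j\le k-1}x_jy_j .$$
For the left end of the tile, abbreviate
$$\alpha:=x_0,\qquad y:=y_1,\qquad b:=b_0=h-y,\qquad m:=\min\{\alpha,y\},\qquad \gamma:=8\alpha-2y,$$
and set
$$D:=(h\gamma)_+,\qquad L:=\max\{0,\ \alpha\gamma,\ h\gamma-3(\alpha+m)b+6\alpha^2\},$$
$$\Lambda:=\min\{D,\ L+3(A_V-\alpha h)\}.$$
Note that
$$b<\alpha\quad\Longrightarrow\quad D\le L. \tag{1}$$

The step applies the following two rules.

1. Every open rectangle of $\mathcal H$ on $p$'s wall that lies entirely at height at least $y$ is stretched to the right by $\alpha$ and stays open. The other open rectangles on this wall are closed.
2. If $d\ge\alpha$ and $\Lambda<D$, then $p$ receives in $\mathcal V$ the open rectangle spanned by corner $0$. Otherwise it receives a closed rectangle of area $A_V$, spanned by one of the corners $0,\dots,k-1$.

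It also applies their mirror images, with the coordinates and the roles of $\mathcal H$ and $\mathcal V$ exchanged. Primes denote mirrored quantities. For example, $\alpha'=y_k$ and $y'=x_{k-1}$.

All area added in a step lies in its tile. The rectangle of $p$ in $\mathcal H$ has height at most $y$, so it avoids the stretched rectangles, and likewise in $\mathcal V$. No stretch passes over a point of $S$. Hence all three packings are feasible. For $n$ points, each step takes time $O(n)$ after sorting, so the algorithm runs in time $O(n^2)$.

## 3 A General Approach for Lower Bounds

Let $M:=975/11$ and consider the weighted area
$$W:=(M-6)\,|\mathcal G|+3\,|\mathcal H|+3\,|\mathcal V| .$$
The best of the three packings covers at least $W/M$.

Section 4 defines a potential $\Phi$. Initially it equals $\sum(4d^2+5dh+4h^2)$, summed over all notches $(d,h)$, and after the last step it is zero. Writing $\Delta$ for the change during a step, we will prove the following.

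**Proposition 4.** *Every step, with tile $t$, satisfies $\Delta W-\Delta\Phi\ge47\,|t|$.*

The tiles partition $Q(S)$, so summing over all steps gives our general bound.

**Theorem 5.** *Let $S$ be a finite set in general position whose front has notches of sizes $(d_i,h_i)$. Then StretchPacking covers an area of at least*
$$\frac{11}{975}\Big(47\,|Q(S)|-\sum_i\big(4d_i^2+5d_ih_i+4h_i^2\big)\Big).$$

*Proof of Theorem 1.* The front of $P$ is the origin, with notches $(0,1)$ and $(1,0)$. Theorem 5 gives $11\cdot(47-8)/975=0.44$. Lemma 13 extends this to all instances. ∎

## 4 The Potential and Its Change in a Step

### 4.1 The Potential

A point of a wall or ceiling is *bare* if no open rectangle ends there. We measure the position $u$ on a wall, and $s$ on a ceiling, from the corresponding front point. A notch $N$ of size $(d,h)$ has potential
$$\varphi(N):=4d^2+2dh+4h^2+3\!\!\int\limits_{\text{bare wall}}\!\!\min\{u,d\}\,du+3\!\!\int\limits_{\text{bare ceiling}}\!\!\min\{s,h\}\,ds+3\sum\tau^2 .$$
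The last sum runs over the thicknesses $\tau$ of the open rectangles ending on $N$. Let $\Phi$ be the sum of $\varphi$ over all notches.

If $N$ is entirely bare, the two integrals add up to $dh$, so $\varphi(N)=4d^2+5dh+4h^2$. This gives the initial value claimed in Section 3.

Dropping a side of a notch cannot increase $\varphi$. We may therefore ignore the exception in Observation 3.

### 4.2 Analysis of a Step

**Lemma 6.** *Proposition 4 holds if $k=0$.*

*Proof.* By symmetry, assume $h\le w$. Both $\mathcal G$ and $\mathcal H$ gain $t$, so $\Delta W\ge(M-3)wh$.

The polynomial part of $\Phi$ grows by $8dw+8hd'+2dd'+2wh\le20wh$. The new open rectangle adds $3h^2\le3wh$. On the ceiling of the left notch and the wall of the right notch, the integrands do not change, because $d\le h$ and $d'\le w$.

On $p$'s ceiling, the integrand changes from $\min\{s,d'\}$ to $\min\{s+d,d'+h\}$. This is an increase of at most $h$, which adds at most $3wh$ in total. Hence $\Delta W-\Delta\Phi\ge(M-29)wh\ge47wh$. ∎

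Now let $k\ge1$, and let $N$ and $\tilde N$ be the left notch before and after the step. Let $\sigma$ be the area gained by Rule 1 and $\rho$ the area of the rectangle chosen by Rule 2.

**Lemma 7.** *We have*
$$\varphi(N)-\varphi(\tilde N)+3\sigma+3\rho\ \ge\ 3A_V+4h^2-(4\alpha^2+5\alpha b+4b^2)-\Lambda .$$

*Proof.* We must show $X\le\Lambda$, where
$$X:=\varphi(\tilde N)-\varphi(N)-3\sigma+3(A_V-\rho)+4h^2-(4\alpha^2+5\alpha b+4b^2).$$
Since $\tilde N$ has size $(d+\alpha,b)$, the polynomial terms contribute $d\gamma-3\alpha b$.

*The wall.* The part of $N$'s wall below height $y$ disappears, which only decreases $X$. For a height $y+v$ with $0\le v\le b$, put
$$g(v):=\min\{v,d+\alpha\}-\min\{v,d\},\qquad e(v):=\min\{m,(d-v)_+\}.$$
There are three kinds of heights.

- A bare height contributes $3\big(\min\{v,d+\alpha\}-\min\{v+y,d\}\big)\le3(g-e)$.
- A height on a stretched rectangle contributes $-3\alpha\le3(g-e)$.
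- At most one open rectangle crosses height $y$, say covering $v\in[0,\tau]$. These heights become bare, which adds at most $3\tau^2/2$. The rectangle's thickness term, at least $3\tau^2$, disappears. The net contribution is at most $-3\tau^2/2\le\min\{0,\,3m^2/2-3m\tau\}$.

As $g\ge0$ and $0\le e\le m$, the wall contributes at most
$$3\int_0^b g\,dv-3\Big(\int_0^b e\,dv-\frac{m^2}2\Big)_+ .$$

*The ceiling.* On the old ceiling the integrand does not increase. Let $J:=\int_d^{d+\alpha}\min\{s,b\}\,ds$. The new part of the ceiling contributes $3J$ if Rule 2 chooses a closed rectangle, and $3\alpha^2$ otherwise. Cutting the box $[d,d+\alpha]\times[0,b]$ along the line $s=v$ shows that $\int_0^b g\,dv+J=\alpha b$.

*Rule 2 chooses a closed rectangle.* Then $X\le d\gamma$. If $\Lambda=D$, we are done because $d\le h$. Otherwise $d<\alpha$, so $d\gamma\le(\alpha\gamma)_+\le L\le\Lambda$.

*Rule 2 chooses an open rectangle.* Then $\alpha\le d\le h$ and $\Lambda=L+3(A_V-\alpha h)$. Moreover, $b\ge\alpha$ by (1). Using $\int_0^b e\,dv=\int_{d-m}^d\min\{s,b\}\,ds$, we obtain $X\le F(d)+3(A_V-\alpha h)$, where
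$$F(d):=d\gamma+3\alpha^2+\tfrac32m^2-3\int_{d-m}^{d+\alpha}\min\{s,b\}\,ds .$$
The function $F$ is convex, so it suffices to bound it at $d=\alpha$ and $d=h$.

At $d=\alpha$, the integral is at least $\alpha m-m^2/2+\alpha^2$. Thus $F(\alpha)\le\alpha\gamma+3m(m-\alpha)\le L$. At $d=h$, it equals $(\alpha+m)b$. Thus $F(h)\le h\gamma-3(\alpha+m)b+\frac92\alpha^2\le L$. ∎

The notches $(a_j,b_j)$ with $0<j<k$ are entirely bare. Define
$$C(t):=4h^2+4w^2-\sum_{j=0}^k\big(4a_j^2+5a_jb_j+4b_j^2\big)-47\,|t| .$$
By Lemma 7 and its mirror image, Proposition 4 now follows from a statement about tiles alone.

**Proposition 8.** *Every tile with $k\ge1$ satisfies*
$$(M-6)A+3A_H+3A_V+C(t)-\Lambda-\Lambda'\ \ge\ 0 .$$

## 5 Covering Guarantee for a Single Tile

This section proves Proposition 8. We first move all corners onto a hyperbola and then bound the resulting sum term by term.

**Elementary Moves.** We allow intermediate tiles with $y_j=y_{j+1}$, for which all formulas still make sense. The following facts come directly from the definitions.

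**Observation 9.**

(a) *If $y_j=y_{j+1}$, deleting corner $j$ decreases $C$ by $8a_ja_{j+1}+5a_jb_{j+1}$.*

(b) *As functions of $h$, $C$ has slope $8y-52\alpha$, $D$ has slope $\gamma_+$, and $L$ has slope $0$ or $\gamma-3(\alpha+m)$.*

(c) *As functions of $y$ with $\alpha,h$ fixed, $D$ and $L$ are convex and $D$ is non-increasing. The slope of $L$ is at most $(3\alpha+3m-2h)_+\le4\alpha$.*

For convexity in (c), note that $(\alpha+m)b=\min\{2\alpha(h-y),(\alpha+y)(h-y)\}$ is concave in $y$.

**Normalization.** Proposition 8 is homogeneous, so we may assume $\min\{A_H,A_V\}=1$. Then only one corner, the first or the last, can span an area above $1$.

Suppose $\alpha h>1$, so that $A=A_V=\alpha h$. By Observation 9(b), the left-hand side of Proposition 8 has slope at least $(M-3-52-8)\alpha>0$ in $h$. We may therefore lower $h$ until $\alpha h=1$. The last corner is treated symmetrically.

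Call a tile *normalized* if $k\ge1$ and $x_jy_j\le1$ for all $j$. From now on we replace $A_V$ and $A_H$ by $1$ in $\Lambda$ and $\Lambda'$. It remains to show that every normalized tile satisfies
$$Z(t):=M+C(t)-\Lambda-\Lambda'\ge0 .$$

**Transformation to Worst-case Tiles.** By *the hyperbola* we mean the curve on which the product of the coordinates is $1$.

**Lemma 10.** *If $Z<0$ for some normalized tile, then $Z<0$ for one whose first and last corners lie on the hyperbola.*

*Proof.* Take a counterexample with minimum $k$.

Suppose $y>6.5\alpha$. Then $\Lambda=0$ for every $h$, and lowering $h$ to $y$ does not increase $Z$. If $k\ge2$, deleting corner $0$ now gives a smaller counterexample by Observation 9(a). If $k=1$, the tile has become a rectangle of area at most $1$. Then $C\ge-52$ and $\Lambda'\le D'\le8$, so $Z>0$. Both cases are contradictions.

Hence $y\le6.5\alpha$, and we claim that $Z$ is non-increasing in $h$. If $y\ge4\alpha$, then $\Lambda=0$ and $C$ has slope at most $0$. If $y<4\alpha$, then $\Lambda$ has slope at least $-9\alpha$ and $C$ has slope at most $-20\alpha$.

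We can thus raise the first corner to the hyperbola. The same argument then applies to the last corner. ∎

For such tiles, put $L^*:=L$ if $\alpha\le1$ and $L^*:=D$ if $\alpha>1$. Then $\Lambda\le L^*\le L$, where the second inequality uses (1). Consequently,
$$Z^*(t):=M+C(t)-L^*-L^{*\prime}\le Z(t).$$
Let $R_j:=y_j/x_j$.

**Lemma 11.** *Suppose $Z^*<0$ for some normalized tile whose first and last corners lie on the hyperbola. Then $Z^*<0$ for a tile with all corners on the hyperbola and $1/4\le R_j\le4$ for $0<j<k$.*

*Proof.* Take a counterexample with minimum $k$, and let $0<j<k$. We first show that lowering $y_j$ to $y_{j+1}$ results in $Z^*\ge0$.

To see this, delete corner $j$ afterward. This decreases $C$ and leaves $L^*$ unchanged. It affects $L^{*\prime}$ only if $j=k-1$. In that case $C$ decreases by at least $5a_j\alpha'$, while $L^{*\prime}$ decreases by at most $4a_j\alpha'$ by Observation 9(c). So the deletion does not increase $Z^*$, and the claim follows from minimality.

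By Observation 9(c), $Z^*$ is concave in $y_j$. Since it is non-negative at $y_j=y_{j+1}$, it stays negative when $y_j$ is raised. Raising the corners from left to right puts all of them on the hyperbola.

Finally, suppose $k\ge2$ and $R_1>4$. Lowering $y_1$ to $y_2$ changes $C$ by $-b_1(8b_0+5\alpha-52a_1)$. With $q:=a_1/x_1$, we have
$$\frac{8b_0+5\alpha-52a_1}{x_1}=\frac{8R_1q}{1-q}+5-57q\ \ge\ 32q^2-25q+5>0 .$$
Since $h\ge4\alpha$, Observation 9(c) shows that $L^*$ does not decrease in this move. So $Z^*$ stays negative, contradicting the first claim.

Thus $R_1\le4$, and symmetrically $R_{k-1}\ge1/4$. The lemma follows because the $R_j$ are decreasing. ∎

**Tiles on the Hyperbola.** For $1\le j\le k$, let
$$q_j:=1-\frac{x_{j-1}}{x_j},\qquad r_j:=\frac{y_j}{x_{j-1}},$$
and set $q_0=q_{k+1}=1$. Then
$$|t|=1+\sum_{j=1}^kq_j,\qquad a_jb_j=q_jq_{j+1},\qquad R_j=r_j(1-q_j),\qquad R_{j-1}=\frac{r_j}{1-q_j}.$$
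Moreover, $h^2-\sum b_j^2=2\sum_{j=1}^k q_jr_j$ and $w^2-\sum a_j^2=2\sum_{j=1}^k q_j/r_j$.

With $(q,r)=(q_1,r_1)$, we have $\alpha^2=(1-q)/r$ and $D=(8-2r)_+$, and $L$ becomes
$$L(q,r)=\max\Big\{0,\ (1-q)\Big(\frac8r-2\Big),\ 8-2r-3\big(1+\min\{1,r\}\big)q+\frac{6(1-q)}r\Big\}.$$
Writing $\psi(r):=8r+8/r-47$, we obtain
$$Z^*=\frac{458}{11}+\sum_{j=1}^kq_j\psi(r_j)-5\sum_{j=0}^kq_jq_{j+1}-L^*(q_1,r_1)-L^*(q_k,1/r_k). \tag{2}$$

We bound this sum by telescoping with
$$\Theta(R):=23.5\ln R-4(R-1/R),$$
which satisfies $\Theta(1/R)=-\Theta(R)$. The necessary estimates are elementary and are proved in Appendix B.

**Lemma 12.** *Let $0\le q<1$ and $r>0$.*

(a) *We have $\frac{458}{11}+q\psi(r)-10q\ge L^*(q,r)+L^*(q,1/r)$.*

(b) *If $r(1-q)$ and $r/(1-q)$ lie in $[1/4,4]$, then*
$$q\psi(r)-5q^2\ge\Theta\big(r(1-q)\big)-\Theta\big(r/(1-q)\big).$$

(c) *If $r(1-q)\ge1/4$, then*
$$\tfrac{229}{11}+q\psi(r)-5q-\tfrac52q^2-L(q,r)\ge\Theta\big(r(1-q)\big).$$

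*Proof of Proposition 8.* By Lemmas 10 and 11, it suffices to show that (2) is non-negative when $R_1,\dots,R_{k-1}\in[1/4,4]$. For $k=1$, this is Lemma 12(a).

For $k\ge2$, use $q_jq_{j+1}\le(q_j^2+q_{j+1}^2)/2$ for $0<j<k$. Apply part (c) to $(q_1,r_1)$ and $(q_k,1/r_k)$, and part (b) to the remaining indices. This gives
$$Z^*\ \ge\ \Theta(R_1)+\sum_{j=2}^{k-1}\big(\Theta(R_j)-\Theta(R_{j-1})\big)+\Theta(1/R_{k-1})=0. \qquad ∎$$

This completes the proofs of Proposition 4, Theorem 5, and Theorem 1.

## 6 Dense Input Sets

*Proof of Theorem 2.* Let $\ell\ge2$ be an integer with $\ell^2\varepsilon\le1$. Choose one input point from each open square of side $\varepsilon$ whose lower-left corner is $\big((\ell-1)\varepsilon,(\ell-1)\varepsilon\big)$ or one of
$$\big((\ell-1-i)\varepsilon,\ i/\ell\big),\qquad \big(i/\ell,\ (\ell-1-i)\varepsilon\big),\qquad 1\le i<\ell .$$
These points stay in their squares under small perturbations, so by Lemma 13 we may assume general position.

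The chosen points form an antichain $F$, which is the front of $S:=P\cap Q(F)$. We have $|Q(S)|\ge1-2\ell\varepsilon$. Each of the $2\ell$ notches has one side of length at most $1/\ell+\varepsilon$ and one of length at most $2\varepsilon$.

The packings built for $S$ lie in the closure of $Q(S)$, so they are also packings for $P$. By Theorem 5, one of them covers at least
$$\frac{11}{975}\Big(47-94\ell\varepsilon-\frac8\ell-36\varepsilon-60\ell\varepsilon^2\Big).$$
Since $11\cdot47/975>0.53$, the choice $\ell=\lfloor\varepsilon^{-1/2}\rfloor$ proves the first claim. For $\varepsilon\le1/500$ and $\ell=6$, the bound exceeds $0.501$. ∎

The second claim uses only eleven input points near the left and bottom edges. All other points may be placed arbitrarily.

## A Auxiliary Results

Let $P_\eta$ be the image of $P$ under $(x,y)\mapsto(1-\eta)(x+\eta y,\ y+\eta x)$. For all sufficiently small $\eta>0$, this set lies in $\mathcal U$, contains the origin, and is in general position.

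**Lemma 13.** *If $P_\eta$ has a packing of area at least $c$ for all sufficiently small $\eta>0$, then $P$ has an LLARP solution of area at least $c$.*

*Proof.* Regard missing rectangles as single points, and pass to a sequence $\eta\to0$ along which all rectangles converge. Take the limit rectangles half-open, including their left and bottom sides. They are disjoint and have total area at least $c$.

The limit rectangle of $p$ contains no other point $p'\in P$. Otherwise $p\preceq p'$, so the image of $p'$ exceeds that of $p$ strictly in both coordinates. For small $\eta$, it would then lie in the interior of $p$'s rectangle.

Every point whose limit rectangle is empty can therefore be given a sufficiently small square. ∎

## B Details for Lemma 12

Decimal constants in inequalities are rounded in the safe direction. Comparing the three terms of $L$ separately shows that
$$L(q,r)\le5(1-r)_++6(1-q)(1+1/r)\qquad\text{for } r\ge1/4. \tag{3}$$

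**Proof of (a).** By symmetry, let $r\ge1$. Let $Y$ be the left-hand side minus the right-hand side.

If $r\le3$, then (3) gives
$$Y\ge\tfrac{458}{11}+q(8r+8/r-57)-5+5/r-(1-q)(18+6r).$$
This bound is linear in $q$. At $q=0$, it exceeds $18.6-6r>0$. At $q=1$, it equals
$$8r+\frac{13}r-\frac{224}{11}\ \ge\ 2\sqrt{104}-\frac{224}{11}>0.03 .$$

If $r\ge3$, then $L^*(q,r)\le4(1-q)$. Moreover, $L^*(q,1/r)\le14-3q$, since $L^*$ equals $D'\le8$ unless $(1-q)r\le1$. As $8r+8/r\ge26.66$, we get $Y\ge23.63-23.34q>0$. ∎

**Proof of (b).** Let $z:=1/(1-q)$. The hypothesis gives $z\le z\max\{r,1/r\}\le4$. Hence $q\le3/4$ and $z(r+1/r)\le4+z^2/4$. By convexity, $z^2\le1+20q$ on $[0,3/4]$.

Using $z-1/z=2q+q^2z$, the left-hand side minus the right-hand side equals
$$47(\ln z-q)-5q^2-4q^2z(r+1/r).$$
Since $\ln z\ge q+q^2/2+q^3/3+q^4/4$, this is at least
$$q^2\Big(\frac32-\frac{13}3q+\frac{47}4q^2\Big)\ge0. \qquad ∎$$

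**Proof of (c).** Write $R:=r(1-q)$. We must show that
$$E:=\tfrac{229}{11}+q(8r+8/r-52)-\tfrac52q^2-L(q,r)-\Theta(R)\ge0 .$$

*Case 1: $r\ge1$ and $q\le0.6$.* Replace $L$ by each of its three terms in turn. Each time, $E$ takes the form
$$\tfrac{229}{11}-52q-\tfrac52q^2-23.5\ln(1-q)+c_0+f(r),\qquad f(r):=\kappa r-23.5\ln r-B/r,$$
with $B\ge0$ and the following coefficients.

| Term of $L$ | $c_0$ | $\kappa$ | $\kappa B$ |
|---|---|---|---|
| first | $0$ | $4+4q$ | $16+32q^3/(1-q)$ |
| second | $2-2q$ | $4+4q$ | $48-32q^2+32q^3/(1-q)$ |
| third | $6q-8$ | $6+4q$ | $60-20q-16q^2+40q^3/(1-q)$ |

In each row $\kappa B\le70$, so $\kappa r^2f'(r)\le(\kappa r-3.5)(\kappa r-20)$. Since $4\le\kappa\le8.4$, the minimum of $f$ on $r\ge1$ is attained at a point with $\kappa r\ge20$. There $B/r\le\kappa B/20$, and therefore
$$f(r)\ge23.5-23.5\ln(23.5/\kappa)-\kappa B/20 .$$

We insert this bound together with the estimates
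$$\ln\frac{1+q}{1-q}\ge2q+\frac23q^3,\qquad \ln\frac{1+2q/3}{1-q}\ge\frac53q+\frac5{18}q^2+\frac{35}{81}q^3+\frac{65}{324}q^4 .$$
They hold because both power series have non-negative coefficients. In the first two rows we also use $1/(1-q)\le2.5$, and in the third $1/(1-q)\le1+2.5q$. The resulting lower bounds on $E$ are
$$1.9-5q-2.5q^2+11.6q^3,$$
$$2.3-7q-0.9q^2+11.6q^3,$$
$$1.23-5.84q+4.8q^2+7.9q^3 .$$
Each cubic has a single critical point with $q>0$, located at approximately $0.458$, $0.475$, and $0.334$, respectively. The values there exceed $0.19$, $0.01$, and $0.10$.

*Case 2: $r\ge1$, $q>0.6$, and $R\ge2/3$.* For fixed $r$, the function $L$ is non-increasing in $q$. So in this range $E$ has slope in $q$ at least
$$4r+\frac8r-52-5q+\frac{23.5-4/R}{1-q}\ \ge\ 11.31-52-5q+\frac{17.5}{1-q}>0 .$$
Lowering $q$ to $0.6$ keeps $R\ge2/3$ and reduces this case to Case 1.

*Case 3: $R<2/3$ or $r<1$.* We have
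$$\Theta'(R)=22.25-\frac{(3R-2)(8.75R-2)}{R^2}.$$
Hence, for $R\ge1/4$, $\Theta$ lies below its tangent at $2/3$. Let $\tilde E\le E$ be obtained by replacing $\Theta$ with this tangent, which is at most $22.25R-21.02$.

For fixed $r$, the function $\tilde E$ is concave in $q$. It therefore suffices to check the ends of the range of $q$. One end is $R=1/4$. The other is $R=2/3$ if $r\ge1$, and $q=0$ if $r<1$.

- At $R=2/3$ with $r\ge1$, we have $\tilde E=E\ge0$ by Cases 1 and 2.
- At $q=0$, we have $1/4\le r<1$, and (3) gives $\tilde E\ge30.83-17.25r-6/r$. This is concave in $r$ and positive at $r=1/4$ and $r=1$.
- At $R=1/4$, we have $q=1-1/(4r)$. Using (3) and $q^2\le q$, we get
$$\tilde E\ge-20.23+8r+\frac{20.125}r-\frac{3.5}{r^2}-5(1-r)_+ .$$
For $r\ge1$, this is at least $8r+16/r-20.23>0$. For $r<1$, it equals $13r+20.125/r-3.5/r^2-25.23$. On $[1/2,1]$, this is positive because $13r+13/r\ge26$ and $7.125/r\ge3.5/r^2$. On $[1/4,1/2]$, it is positive because $13r\ge3.25$ and $20.125/r-3.5/r^2\ge24.5$. ∎
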